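\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Parallelograms and Chowla's cosine problem in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite symmetric subset of an abelian group $G$, and suppose that $\wh{1_A} \geq -M$ for some $M \geq 1$. We give short, self-contained proofs of the following strengthened forms of two theorems of Sanders.
\begin{enumerate}
\item If $G$ is finite and $A$ has density $\alpha>0$, then $A$ differs from a subgroup in $O(\alpha^{-1}M^8)$ elements.
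\item In general, $A$ differs from a union of $O(M)$ subgroups in $O(M^{10})$ elements.
\end{enumerate}
Both come from a bound on the number of translates of a parallelogram having exactly three vertices in $A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete abelian group, and let $\wh{G}$ be its dual, equipped with the Haar probability measure. For $f \in \ell^1(G)$ the Fourier transform and the algebra norm are
\begin{equation*}
\wh{f}(\gamma):=\sum_{x \in G}{f(x)\overline{\gamma(x)}} \quad\textrm{and}\quad \|f\|_{A(G)}:=\int{|\wh{f}(\gamma)|d\gamma}.
\end{equation*}
The transform extends to $\ell^2(G)$ as usual. We assume only the inversion formula, Plancherel's theorem and the identity $\wh{fg}=\wh{f}\ast\wh{g}$ for $f,g \in \ell^2(G)$, for which see \cite{Rud}. The last of these shows that the algebra norm is submultiplicative.

A finite symmetric set $A \subset G$ has a real Fourier transform, and our concern is with
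\begin{equation*}
M_G(A):=-\min_{\gamma \in \wh{G}}{\wh{1_A}(\gamma)}.
\end{equation*}
Chowla \cite{Cho} asked how quickly $M_\Z(A)$ must grow with $|A|$. After work of Roth \cite{Rot}, Bourgain \cite{Bou} and Ruzsa \cite{Ruz}, among others, polynomial growth was established by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} and, independently, by Bedert \cite{Bed}. A recent preprint of Shankar \cite{Sha} has the exponent $1/4-o(1)$.

In other groups $M_G(A)$ need not grow at all, since the indicator function of a finite subgroup has a non-negative transform. Sanders \cite{San} proved two theorems saying that subgroups are the only obstruction. The first, \cite[Theorem 1.3]{San}, states that if $G$ is finite and $|A|=\Omega(|G|)$ then $M_G(A)=|A \triangle H|^{\Omega(1)}$ for some subgroup $H$. The exponent obtained there is proportional to the density of $A$. We prove the theorem with an absolute exponent, leaving aside the case in which $A$ is itself a subgroup and there is nothing to approximate.

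\begin{theorem}\label{thm.dense}
Suppose that $A$ is a symmetric subset of density $\alpha>0$ in a finite abelian group $G$, and that $A$ is not a subgroup. Then some subgroup $H \leq G$ satisfies
\begin{equation*}
M_G(A) = \Omega\big((\alpha|A \triangle H|)^{1/8}\big).
\end{equation*}
\end{theorem}

The second, \cite[Theorem 1.4]{San}, has no density hypothesis. It provides a family $\mathcal{H}$ of $O(M_G(A))$ subgroups whose union $\bigcup\mathcal{H}$ has $M_G(A)=\log^{\Omega(1)}|A \triangle \bigcup\mathcal{H}|$. Our proof replaces the logarithm by a power.

\begin{theorem}\label{thm.general}
Suppose that $A$ is a finite, non-empty symmetric subset of an abelian group $G$, and that $A$ is not a subgroup. Then some family $\mathcal{H}$ of $O(M_G(A))$ finite subgroups of $G$ satisfies
\begin{equation*}
M_G(A) = \Omega\big(|A \triangle \bigcup\mathcal{H}|^{1/10}\big).
\end{equation*}
\end{theorem}

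In particular this solves the problem in \cite[\S8]{San}, which asks for any superlogarithmic bound. We know of no earlier solution.

In \cite{San} the dense case is handled by analysing the large spectrum through high convolution powers of $\wh{1_A}$. The general case is an iteration which calls on the dense case, the Balog--Szemer\'edi and Fre{\u\i}man theorems, and the Bourgain systems of \cite{GS}. A different approach to finite groups, abelian or not, is given in \cite[Appendix A]{JMTZ}. It rests on stability theorems for graphs with no very negative eigenvalue, since sharpened by Yip \cite{Yip}. Those theorems tolerate eigenvalues almost as negative as $-|G|^{1/4}$, which is a wider range than ours, but they measure the error against the order of the graph. None of these tools is needed here.

Our argument is closest to that of Bedert \cite[\S5]{Bed}. Working in $\Z$, he bounds the number of $z$ with $z,z+x \in A$ and $z+2x \notin A$ by a power of $M_\Z(A)$, and we borrow the device at the centre of his proof, the majorization $|\wh{1_S}| \leq |\wh{1_S}| \ast |\wh{1_S}|$. Progressions cannot suffice in general: in a group of exponent $2$ no set contains this pattern. What we add is the corresponding bound for parallelograms $z,z+x,z+y,z+x+y$, and the observation that the subgroups can be extracted from it by counting.

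The paper runs as follows. In \S\ref{sec.pos} we fix notation and record two standard estimates, and in \S\ref{sec.par} we count parallelograms. Theorems \ref{thm.dense} and \ref{thm.general} are then deduced, with no further Fourier analysis, in \S\ref{sec.dense} and \S\ref{sec.general}. We comment on the bounds in \S\ref{sec.rem}.

\section{Two consequences of positivity}\label{sec.pos}

For the rest of the paper $A$ is a finite, non-empty symmetric subset of an abelian group $G$, and
\begin{equation*}
M:=\max\{M_G(A),0\}, \quad K:=M+1 \quad\textrm{and}\quad F:=1_A+M1_{\{0_G\}}.
\end{equation*}
Thus $\wh{F}=\wh{1_A}+M \geq 0$ and $\int{\wh{F}d\gamma}=F(0_G) \leq K$. It follows that
\begin{equation}\label{eqn.alg}
\|1_A\|_{A(G)} \leq \int{(\wh{F}+M)d\gamma} \leq 2K,
\end{equation}
and that every real, finitely supported function $w$ on $G$ has
\begin{equation}\label{eqn.psd}
\sum_{b,c}{w(b)w(c)F(b-c)}=\int{|\wh{w}|^2\wh{F}d\gamma} \geq 0.
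\end{equation}

Our bounds will be in terms of $K$. The first lemma, a version of \cite[Proposition 2.1]{San}, serves only to convert them into bounds in terms of $M_G(A)$.

\begin{lemma}\label{lem.trivial}
Suppose that $A$ is not a subgroup. Then $M \geq 1/3$, and so $K \leq 4M_G(A)$.
\end{lemma}
\begin{proof}
If $0_G \notin A$ then for any $a \in A$ we have $1=F(a) \leq \int{\wh{F}d\gamma}=M$. If $0_G \in A$, take $x,y \in A$ with $x-y \notin A$. Then $0_G,x,y$ are distinct, and (\ref{eqn.psd}) with $w=1_{\{0_G\}}-1_{\{x,y\}}$ reads $3(1+M)-4 \geq 0$.
\end{proof}

The second says that a large subset of $A$ has many of its differences in $A$. It is a weighted form of a lemma of Roth \cite[Lemma 5]{Rot}; see also \cite[Lemma 4.1]{Bed}.

\begin{lemma}\label{lem.roth}
Suppose that $w:G \rightarrow [0,\infty)$ is supported on $A$. Then
\begin{equation*}
\Big(\sum_{b}{w(b)}\Big)^2 \leq K\sum_{b,c}{w(b)w(c)1_A(b-c)}+K^2\sum_b{w(b)^2}.
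\end{equation*}
\end{lemma}
\begin{proof}
Since $F \geq 1$ on $A$ we have $\sum{w} \leq \sum{wF}=\int{\wh{w}\wh{F}d\gamma}$. By the Cauchy--Schwarz inequality for the measure $\wh{F}d\gamma$, the square of this is at most $K\int{|\wh{w}|^2\wh{F}d\gamma}$. Now use the identity in (\ref{eqn.psd}) and the definition of $F$.
\end{proof}

\section{Parallelograms with a missing vertex}\label{sec.par}

A subgroup containing three vertices of a parallelogram contains the fourth. We shall show that $A$ does the same, with few exceptions among the translates of any given parallelogram. Put
\begin{equation*}
A_x:=\{z \in A: z+x \in A\} \quad\textrm{and}\quad D:=2^9K^7.
\end{equation*}

\begin{proposition}\label{prop.par}
Suppose that $x,y \in G$. Then at most $D$ elements $z$ have $z,z+x,z+y \in A$ and $z+x+y \notin A$. Equivalently,
\begin{equation}\label{eqn.par}
|(A_x+y) \cap (A \setminus A_x)| \leq D.
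\end{equation}
\end{proposition}

Here is the idea. Give the four vertices the weights $3,3,3,-1$ and add up the weights of those in $A$, so that a complete parallelogram scores $8$ and one lacking only its last vertex scores $9$. The Fourier multiplier attached to these weights has modulus at most $8$, and Bedert's majorization turns this into the statement that the average score can hardly exceed $8$.

\begin{proof}
Let $S:=A \cap (A-x) \cap (A-y)$, and let $N$ be the number of $z \in S$ with $z+x+y \notin A$. Define $u \in \ell^2(G)$ by $\wh{u}=|\wh{1_S}|$. As $\wh{u}$ is real and even, $u$ is real. Plancherel's theorem gives $\sum{u^2}=|S|$, while submultiplicativity and (\ref{eqn.alg}) give $u(0_G)=\|1_S\|_{A(G)} \leq (2K)^3$. Since $1_S=1_S^2$,
\begin{equation*}
|\wh{1_S}|=|\wh{1_S} \ast \wh{1_S}| \leq \wh{u} \ast \wh{u}=\wh{u^2},
\end{equation*}
and integrating against the non-negative function $\wh{F}$ we obtain
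\begin{equation}\label{eqn.major}
\int{|\wh{1_S}|\wh{F}d\gamma} \leq \sum_{z}{u(z)^2F(z)} =\sum_{z \in A}{u(z)^2}+Mu(0_G)^2\leq |S|+M(2K)^6.
\end{equation}

Now consider the total score
\begin{equation*}
T:=\sum_{z \in S}{\big(3F(z)+3F(z+x)+3F(z+y)-F(z+x+y)\big)}.
\end{equation*}
We have $F \geq 1_A$, and $z+x+y=0_G$ for at most one $z$, so $T \geq 8|S|+N-M$. By the inversion formula,
\begin{equation*}
T=\int{\big(3+3\gamma(x)+3\gamma(y)-\gamma(x)\gamma(y)\big)\overline{\wh{1_S}(\gamma)}\wh{F}(\gamma)d\gamma}.
\end{equation*}
For complex numbers $s,t$ of modulus $1$ the Cauchy--Schwarz inequality gives
\begin{equation*}
|3+3s+3t-st| \leq 3|1+s|+|3-s| \leq 2\big(3|1+s|^2+|3-s|^2\big)^{1/2}=8.
\end{equation*}
(This is a weighted, scalar form of Tsirelson's inequality \cite{Tsi}.) Hence $T \leq 8|S|+8M(2K)^6$ by (\ref{eqn.major}). Comparing the two bounds on $T$, we find that $N \leq M+8M(2K)^6 \leq 8K(2K)^6=D$.
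\end{proof}

\section{Proof of Theorem \ref{thm.dense}}\label{sec.dense}

By Lemma \ref{lem.trivial} it is enough to prove the following.

\begin{theorem}\label{thm.denseexplicit}
Suppose that $G$ is finite and $|A|=\alpha|G|$. Then some subgroup $H \leq G$ has $|A \triangle H| \leq 2^{13}\alpha^{-1}K^8$.
\end{theorem}

We shall see that every translate of $A$ either nearly misses $A$ or nearly equals it. It is a familiar fact that such a dichotomy makes the near-periods of a set into a group (compare \cite{Fou}), and Lemma \ref{lem.roth} then confines most of the set to that group. We carry this out for subsets of $A$, as the next section needs the extra generality.

\begin{lemma}\label{lem.group}
Suppose that $B \subset A$, that $L \geq K$, and that for each $x \in G$
\begin{equation*}
|(B+x) \cap A| \leq L \quad\textrm{or}\quad |(B+x) \setminus B| \leq L.
\end{equation*}
Then some finite subgroup $H \leq G$ has $|B \triangle H| \leq 6KL$.
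\end{lemma}
\begin{proof}
If $|B| \leq 3L$ then the trivial subgroup will do, so assume that $|B|>3L$ and let
\begin{equation*}
H:=\{x \in G: |(B+x) \setminus B| \leq L\}.
\end{equation*}
This set is symmetric and contains $0_G$. If $x,y \in H$ then $|(B+x+y) \setminus B| \leq 2L$, so $|(B+x+y) \cap A| \geq |B|-2L>L$, and the hypothesis forces $x+y \in H$. Thus $H$ is a subgroup. Moreover
\begin{equation*}
|H|(|B|-L) \leq \sum_{x \in G}{|(B+x) \cap B|}=|B|^2,
\end{equation*}
and so $|H| \leq |B|+2L$.

Let $C:=B \setminus H$. If $c \in C$ then $-c \notin H$, so at most $L$ elements $b \in B$ have $b-c \in A$. Lemma \ref{lem.roth} with $w=1_C$ now gives $|C|^2 \leq KL|C|+K^2|C|$, so that $|C| \leq 2KL$. Finally,
\begin{equation*}
|B \triangle H|=2|C|+|H|-|B| \leq 4KL+2L \leq 6KL.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.denseexplicit}]
Fix $x \in G$. Summing (\ref{eqn.par}) over $y \in G$ gives
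\begin{equation*}
|A_x||A \setminus A_x| \leq D|G|.
\end{equation*}
One factor on the left is at least $\alpha|G|/2$, so the other is at most $L:=2D/\alpha$. These factors equal $|(A+x) \cap A|$ and $|(A+x) \setminus A|$ respectively. Lemma \ref{lem.group} therefore applies with $B=A$, and $6KL \leq 2^{13}\alpha^{-1}K^8$.
\end{proof}

\section{Proof of Theorem \ref{thm.general}}\label{sec.general}

Once more Lemma \ref{lem.trivial} reduces matters to a statement about $K$.

\begin{theorem}\label{thm.generalexplicit}
There is a family $\mathcal{H}$ of at most $2K$ finite subgroups of $G$ with $|A \triangle \bigcup\mathcal{H}| \leq 2^{17}K^{10}$.
\end{theorem}

Without a density hypothesis $A_x$ and $A \setminus A_x$ may both be large, in which case we cut $A$ in two and carry on with the pieces. By Proposition \ref{prop.par} the pieces hardly interact, and Lemma \ref{lem.roth} then limits their number. A piece which cannot be cut any further is close to a subgroup by Lemma \ref{lem.group}.

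\begin{proof}
Put $L:=8KD$ and start with the partition of $A$ into one cell. For as long as there is a cell $B$ and an $x \in G$ such that $B \cap A_x$ and $B \setminus A_x$ both have more than $L$ elements, replace $B$ by these two sets. As $A$ is finite the process stops, say with cells $B_1,\dots,B_m$ after $m-1$ cuts.

Two elements in different cells are separated by one of the $m-1$ sets $A_x$ used for cutting. Applying (\ref{eqn.par}) to each of these sets, with $y$ and with $-y$, we see that for every $y \in G$
\begin{equation}\label{eqn.cross}
|\{z \in A_y: z \textrm{ and } z+y \textrm{ lie in different cells}\}| \leq E:=2(m-1)D.
\end{equation}

\begin{claim}
$m \leq 2K$.
\end{claim}
\begin{proof}
We may assume that $m \geq 2$, so that every cell has more than $L$ elements. Let $w:=\sum_i{1_{B_i}/|B_i|}$. Then $\sum{w}=m$ and $w \leq 1/L$, whence $\sum{w^2} \leq m/L$. To apply Lemma \ref{lem.roth} we must bound the sum of $w(b)w(c)$ over triples $(a,b,c) \in A^3$ with $b=a+c$. Every such triple is of at least one of the following kinds.
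\begin{enumerate}
\item \emph{$b$ and $c$ share a cell.} Each cell contributes at most $1$, for a total of at most $m$.
\item \emph{$b$ and $a$ lie in different cells.} For each $c$ there are at most $E$ choices of $a$ by (\ref{eqn.cross}), and $w(b) \leq 1/L$. The total is at most $\sum_c{w(c)}E/L=mE/L$.
\item \emph{$b$ shares a cell with $a$ but not with $c$.} Here $w(b)=w(a)$. For each $a$ there are at most $E$ choices of $c$ by (\ref{eqn.cross}), and $w(c) \leq 1/L$. The total is at most $\sum_a{w(a)}E/L=mE/L$.
\end{enumerate}
Lemma \ref{lem.roth} thus gives $m^2 \leq K(m+2mE/L)+K^2m/L$, that is
\begin{equation*}
m \leq K+\frac{m-1}{2}+\frac{K}{8D} \leq K+\frac{m}{2}.\qedhere
\end{equation*}
\end{proof}

In particular $E \leq L$. Take a cell $B_i$ and any $x \in G$. Since the process has stopped, one of $|(B_i+x) \cap A|=|B_i \cap A_x|$ and $|(B_i+x) \setminus A|=|B_i \setminus A_x|$ is at most $L$. In the latter case (\ref{eqn.cross}) shows that $|(B_i+x) \setminus B_i| \leq L+E \leq 2L$. So Lemma \ref{lem.group}, with $2L$ in place of $L$, supplies a finite subgroup $H_i$ with $|B_i \triangle H_i| \leq 12KL$. For $\mathcal{H}:=\{H_1,\dots,H_m\}$ we conclude that
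\begin{equation*}
|A \triangle \bigcup\mathcal{H}| \leq \sum_{i=1}^m{|B_i \triangle H_i|} \leq 24K^2L \leq 2^{17}K^{10}.\qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}\label{sec.rem}

Sanders derives his dense theorem from an explicit version, \cite[Theorem 4.1]{San}, and this too can be recovered with its constants. It suffices to show that if $A$ contains $0_G$, has density $\alpha$ and is not a subgroup, then $|A \triangle H| \leq (2^6M)^{5/\alpha}$ for some subgroup $H$. Recall that $M \geq 1/3$ and $K \leq 4M$. When $\alpha \leq 5/8$ we may use Theorem \ref{thm.denseexplicit}, because
\begin{equation*}
2^{13}\alpha^{-1}K^8 \leq 2^{29}\alpha^{-1}M^8 \leq (2^6M)^82^{5/\alpha-8} \leq (2^6M)^{5/\alpha}.
\end{equation*}
When $\alpha>5/8$ we take $H=G$ and use a third moment, in the spirit of the triple Hadamard products of \cite{JMTZ}. The function $F-\alpha$ has a non-negative transform, hence so does its cube, and therefore
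\begin{equation*}
0 \leq \sum_{z \in G}{(F(z)-\alpha)^3} \leq K^3+(1-\alpha)^3|A|-\alpha^3|G \setminus A| = K^3-\alpha(2\alpha-1)|G \setminus A|.
\end{equation*}
This gives $|G \setminus A| \leq 7K^3 \leq (2^6M)^3$, which is more than enough.

The number of subgroups in Theorem \ref{thm.generalexplicit} is within a factor of $2$ of the truth. Indeed, the union of the $m$ coordinate axes in $(\Z/p\Z)^m$ has $K \leq m$, and its distance from any union of fewer than $m$ subgroups tends to infinity with the prime $p$.

We do not expect the exponents to be sharp, and in special groups more is known. Theorem \ref{thm.general} gives $M_\Z(A)=\Omega(|A|^{1/10})$ for $A \neq \{0\}$, which is weaker than the best bounds in \cite{Bed} and \cite{Sha}. For a symmetric set of size $(p+1)/2$ in $\Z/p\Z$, Theorem \ref{thm.dense} gives $M_{\Z/p\Z}(A)=\Omega(p^{1/8})$. This proves \cite[Theorem 1.2]{San}, though not with the exponent $1/3$ mentioned without proof after its statement. In the other direction, difference sets of Sidon sets of integers show that the exponent $1/10$ in Theorem \ref{thm.general} cannot be raised beyond $1/2$; reaching $1/2$ would prove Chowla's conjecture.

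\end{document}
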